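\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{tikz}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\kag}{\mathrm{kag}}
\newcommand{\mf}{\mathrm{mf}}

\begin{document}

\title{Exact bounds on the violation of mean-field scaling for bosons in the kagome and triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In mean-field theory, bosons in the kagome ($z=4$) and triangular ($z=6$) lattices have the same equation of state once the kagome tunneling energy is made larger by the factor $\zeta=3/2$. We prove that the Bose-Hubbard model violates this scaling, always in the same direction, at every temperature, repulsion and non-zero density. The factor that matches the two pressures obeys $3/2<\zeta\le5/2$. It tends to $3/2$ in the atomic limit and to $2$ in a dilute thermal gas, so no constant can replace $3/2$. The size of the violation also bounds the full error of mean-field theory. We derive corresponding inequalities for trapped gases at fixed atom number and entropy, and for the ground-state coherent fraction at large filling. In the latter case, at weak coupling and equal $U/zJ$, the kagome condensate is depleted $4/3$ times as strongly as the triangular one.
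\end{abstract}

\maketitle

In the Bose-Hubbard model, tunneling with energy $J$ competes with an on-site repulsion $U$, and this competition drives a transition from a superfluid to a Mott insulator \cite{Fisher}. Mean-field theory retains only one feature of the lattice, its coordination number $z$, and only through the product $zJ$. It therefore predicts that gases in different lattices have the same properties per site when $zJ$, $U$, the chemical potential $\mu$ and the thermal energy $\tau=k_BT$ agree.

Thomas \textit{et al.}\ tested this prediction with trapped $^{87}$Rb gases in the kagome and triangular lattices \cite{Thomas}. Their two coherent-fraction curves coincided after $U/J$ was rescaled by $1.6(1)$, consistent with $z_\tri/z_\kag=3/2$. Series expansions for the homogeneous ground state suggest a small discrepancy \cite{Lin}. At unit filling they place the transition at $J/U\simeq0.0615$ in the kagome lattice \cite{Varma} and $0.0376$ in the triangular lattice \cite{Teichmann}, a ratio of $1.64$. These values are extrapolations, and they do not cover traps or non-zero entropy. Mean-field theory is rigorously justified on the complete graph \cite{Bru} and, for the ground-state energy, in the limit $z\to\infty$ \cite{Farhat}. Neither result compares $z=4$ with $z=6$.

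Here, we compare the two lattices exactly, with no expansion in $J/U$, $1/z$ or temperature. We realize both on one set of sites, so that the triangular Hamiltonian becomes an average of three kagome Hamiltonians. This fixes the sign of the scaling violation throughout the phase diagram. A second geometric relation limits its size, and a variational argument shows that it survives the thermodynamic limit.

We consider $M$ sites with periodic boundaries and
\begin{equation}
H=J\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y)+\sum_x w_x ,
\end{equation}
where $w_x=\frac U2 n_x(n_x-1)-\mu n_x$. Thus $\mu$ is measured from the bottom of the band. This shifts the usual $\mu$ by $zJ$ and leaves the scaling hypothesis unchanged. For a matrix $h$ we write $\widehat h=\sum h_{xy}a_x^\dagger a_y$. The kinetic energy is $\widehat h$ with $h=J\cL$, where $\cL$ is the graph Laplacian. For $\tau\ge0$ the pressure is
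\begin{equation}
p=-\frac1M\min_\rho\big[\Tr\rho H-\tau S(\rho)\big],
\label{eq:p}
\end{equation}
with $S$ the von Neumann entropy. We use the standard fact that $p$ has a thermodynamic limit, independent of the shape of the torus as its shortest period diverges \cite{Ruelle}. The limits are denoted $p_\tri(J)$ and $p_\kag(J)$, at common $U$, $\mu$ and $\tau$. With $t=zJ$, the mean-field pressure is
\begin{equation}
\begin{gathered}
p_\mf(t)=-\min_{\alpha,\sigma}\big[\Tr\sigma k_\alpha-\tau S(\sigma)\big],\\
k_\alpha=t\,(a-\alpha)^\dagger(a-\alpha)+w ,
\end{gathered}
\label{eq:mf}
\end{equation}
where $\alpha$ is complex and $\sigma$ is a single-site state.

Our main result holds for all $U,J>0$ and all $(\mu,\tau)$ except the vacuum, $\tau=0$ with $\mu\le0$. It reads
\begin{equation}
p_\kag(5J/2)\;\le\;p_\tri(J)\;<\;p_\kag(3J/2).
\label{eq:main}
\end{equation}
Mean-field scaling would make the last relation an equality. To quantify its failure, let $t=6J$ and define the scaling violation $\delta=p_\kag(3J/2)-p_\tri(J)$ and the mean-field error $\Delta=p_\tri(J)-p_\mf(t)$. We show that
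\begin{equation}
0<\Delta\le18\,\big[\,t\,(n+1)\,Q\,\delta\,\big]^{1/3},
\label{eq:quant}
\end{equation}
where $n=\langle n_x\rangle$ and $Q=tn+U\langle n_x^2\rangle$ are evaluated in the triangular lattice. Hence $\delta>0$. Equation~\eqref{eq:quant} also supports the logic of a scaling test: the two equations of state cannot agree closely unless mean-field theory is itself accurate.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(-0.4cm,0.693cm)}]
\clip (0cm,-0.05cm) rectangle (7.2cm,2.83cm);
\foreach \i in {-1,...,11}{
\foreach \j in {0,...,3}{
\pgfmathtruncatemacro{\col}{mod(\i+\j+3,3)}
\ifnum\col=0
\draw[red,dashed] (\i,\j)--++(1,0)--++(0,1)--cycle;
\else
\draw[thick,fill=blue!15] (\i,\j)--++(1,0)--++(0,1)--cycle;
\fi}}
\end{tikzpicture}
\caption{The kagome lattice on the sites of the triangular lattice. Deleting the upward triangles of one color (dashed) leaves a network of corner-sharing triangles (shaded) with kagome connectivity. Each deleted triangle joins alternate vertices of one hexagonal face.}
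\label{fig:lattice}
\end{figure}

We begin with the geometry. In the optical superlattice, the kagome lattice is made by removing sites. We instead remove bonds (Fig.~\ref{fig:lattice}); subgraph relations of this kind are familiar in percolation theory \cite{Parviainen}. Let $\omega=e^{2\pi i/3}$, and label the triangular-lattice sites by $x=j+k\omega$, with $j$ and $k$ integers modulo $L$ and $L$ a multiple of 6. Give $x$ the color $j+k \bmod 3$. The sites of color 0 form a sublattice $\Gamma$. Give the upward triangle $\{x,x+1,x+1+\omega\}$ the color of $x$. Every bond lies in one upward triangle, and every site lies in one upward triangle of each color. If $T_c$ is the Laplacian of the triangles of color $c$, then $\cL_\tri=T_0+T_1+T_2$.

Two upward triangles share a site exactly when their base points are neighbors. The triangles of colors 1 and 2 therefore form the vertices of a honeycomb lattice whose edges are the sites. The line graph of the honeycomb lattice is the kagome lattice, so $\cL_\kag=T_1+T_2$. Translations permute the colors cyclically. Each matrix $\cL^{(c)}=\cL_\tri-T_c$ is thus a relabeled kagome Laplacian, and
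\begin{equation}
\cL_\tri=\frac13\sum_{c=0}^2\frac32\,\cL^{(c)}.
\label{eq:avg}
\end{equation}

For the opposite comparison, note that $T_0$ inscribes one triangle in each kagome hexagon. In the usual drawing of the kagome lattice, rotation by $\pi$ about a hexagon center maps $T_0$ to the Laplacian $T_0'$ of the other inscribed triangles. So $\cL_\tri'=\cL_\kag+T_0'$ is a relabeled triangular Laplacian. On a six-site ring, the first- and second-neighbor Laplacians share their Fourier modes, with eigenvalues $(0,1,3,4,3,1)$ and $(0,3,3,0,3,3)$. The second matrix is at most three times the first. Each kagome bond lies in one hexagon, so $T_0+T_0'\le3\cL_\kag$ and
\begin{equation}
\tfrac12\big(\cL_\tri+\cL_\tri'\big)\le\tfrac52\,\cL_\kag .
\label{eq:upper}
\end{equation}

Now regard Eq.~\eqref{eq:p} as a function of the one-body matrix $h$. It is convex, being a maximum of affine functions. It does not increase when $h$ increases in the matrix order. It is also unchanged by relabeling sites, because the interaction is on-site. Equations~\eqref{eq:avg} and \eqref{eq:upper} then give Eq.~\eqref{eq:main} on every torus, with $\le$ in place of $<$. Bounding an energy by averaging over subsystems goes back to Anderson \cite{Anderson}, and ground-state energies of spin models on different lattices have been compared by reflection methods \cite{Wojt}. The particular point of Eq.~\eqref{eq:avg} is that it produces exactly the mean-field factor.

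It remains to prove Eq.~\eqref{eq:quant}, which we do in three steps. Let $\rho$ be the triangular-lattice Gibbs state, or the normalized ground-space projector if $\tau=0$. It has the symmetries of the lattice and non-negative matrix elements in the occupation basis. Hence $\gamma(u)=\langle a_x^\dagger a_{x+u}\rangle$ is even and non-negative, and
\begin{equation}
-p_\tri=t\,[n-\gamma(1)]+\langle w\rangle-\tau s ,
\label{eq:ptri}
\end{equation}
where $s$ is the entropy per site. Convexity in $U$ gives $\frac U4\langle n_x(n_x-1)\rangle\le p(U/2)-p(U)$, so these quantities are bounded uniformly in $L$. We take $L\to\infty$ along a subsequence on which they and $Q$ converge.

First, we show that a small $\delta$ forces $\gamma$ to vary slowly. Let $H_\kag$ have $h=(t/4)\cL_\kag$. All bonds are equivalent in $\rho$, so $\langle H_\kag\rangle=\langle H_\tri\rangle$. We lower the kagome energy, at no cost in entropy, by applying beam splitters to $\rho$.

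Put $(e_0,e_1,e_2)=(0,1,1+\omega)$, so that $e_{j+1}-e_j=\omega^j$ with indices modulo 3. Fix $j$ and $R\in\Gamma$. Pair each site $x\in\Gamma+e_j$ with $y=x+R+e_{j+2}-e_j$. These $M/3$ pairs are disjoint. Let $\xi$ be the sum of $|x\rangle\langle y|-|y\rangle\langle x|$ over the pairs, and let
\begin{equation}
G(\theta)=M^{-1}\big\langle e^{-\theta\widehat\xi}\,H_\kag\,e^{\theta\widehat\xi}\big\rangle .
\end{equation}
The variational principle gives $\delta\ge G(0)-G(\theta)$ for all $\theta$.

Since $\rho$ commutes with $H_\tri$, we may replace $H_\kag$ by $H_\kag-H_\tri$ in $G'(0)$. This difference is the one-body operator with matrix $\frac t{12}\cL_\tri-\frac t2+\frac t4A_0$, where $A_0=2-T_0$. The matrix $\gamma_{xy}=\gamma(y-x)$ commutes with $\cL_\tri$, so only $A_0$ contributes. For each pair, summing over the other two vertices of the color-0 triangles of $x$ and of $y$ gives
\begin{equation}
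[\gamma,A_0]_{xy}=\gamma(R+\omega^j)-\gamma(R+\omega^{j+1})\equiv d .
\end{equation}
Therefore $G'(0)=\frac t{4M}\Tr\big([\gamma,A_0]\xi\big)=-td/6$.

To bound $G''$, note that $0\le h\le3t/2$ and $\|\xi\|=1$. Then $\|[[h,\xi],\xi]\|\le4\|h-3t/4\|\le3t$, and the kinetic energy contributes at most $3tn$. For the interaction, describe a pair holding $m$ atoms as a spin $m/2$ with $I_3=(n_x-n_y)/2$. Its on-site energy is $UI_3^2$ plus a function of $m$. The beam splitter rotates the spin by $2\theta$ about axis 2, so the second derivative is a rotated copy of $8U(I_1^2-I_3^2)\le2Um^2$. As $\langle m^2\rangle\le4\langle n_x^2\rangle$, the interaction contributes at most $\frac83U\langle n_x^2\rangle$ per site. Thus $G''\le3Q$ for all $\theta$. Optimizing $\theta$ gives $(td/6)^2\le6Q\delta$, that is,
\begin{equation}
|d|\le\eta\equiv\sqrt{216\,Q\delta}\,/\,t .
\label{eq:eta}
\end{equation}
The vectors $\pm(\omega^j-\omega^{j+1})$ are the six shortest vectors of $\Gamma$. So, on the sublattice $1+\Gamma$, $\gamma$ changes by at most $\eta$ per step.

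Second, we show that a slowly varying $\gamma$ makes mean-field theory accurate. We need the bound $\gamma(u)\le\gamma(1)$ for $u\ne0$. To prove it, join each $x$ to the six sites $x\pm\omega^ju$. This graph is a disjoint union of triangular lattices, so its limiting pressure is $p_\tri$. Using $\rho$ as a trial state for it, and comparing with Eq.~\eqref{eq:ptri}, gives the bound.

For an integer $\ell\ge1$, consider the $\ell^2$ displacements
\begin{equation*}
B=\{1+j(1-\omega)+k(1-\omega^2):0\le j,k<\ell\}.
\end{equation*}
By Eq.~\eqref{eq:eta}, the average $\bar\gamma$ of $\gamma$ over $B$ is at least $\gamma(1)-(\ell-1)\eta$. We now condition on a measurement, as in the product-state approximations of Refs.~\cite{BH,Berg}. Measure the normalized mode $c=\ell^{-1}\sum_{u\in B}a_{x+u}$ in its coherent-state basis, and call the outcome $\ell\alpha$. Let $\sigma_\alpha$ be the resulting state of site $x$. Averages over the outcome satisfy
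\begin{equation}
\begin{gathered}
\mathbb E\big[\alpha^*\Tr\sigma_\alpha a\big]=\langle c^\dagger a_x\rangle/\ell=\bar\gamma,\\
\mathbb E|\alpha|^2=\langle cc^\dagger\rangle/\ell^2\le\gamma(1)+(n+1)/\ell^2 .
\end{gathered}
\end{equation}

We also have $s\le\mathbb E\,S(\sigma_\alpha)$ as $L\to\infty$. Indeed, order the sites of a fundamental domain by decreasing real part, and write $S(\rho)$ as the sum of the entropies of each site conditioned on its predecessors. For all but $O(L)$ sites $x$, the predecessors include $x+B$. Strong subadditivity and data processing \cite{NC} then bound the conditional entropy by $S(x|x+B)\le\mathbb E\,S(\sigma_\alpha)$. Each remaining site contributes at most the single-site entropy, which is bounded.

Inserting $(\alpha,\sigma_\alpha)$ in Eq.~\eqref{eq:mf} and averaging gives
\begin{equation*}
-p_\mf\le t\Big[n-2\bar\gamma+\gamma(1)+\frac{n+1}{\ell^2}\Big]+\langle w\rangle-\tau s .
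\end{equation*}
Subtracting Eq.~\eqref{eq:ptri}, we find
\begin{equation}
\Delta\le2t(\ell-1)\eta+t(n+1)/\ell^2 .
\end{equation}
Choose $\ell=\lceil((n+1)/\eta)^{1/3}\rceil$, or let $\ell\to\infty$ if $\eta=0$. Then $\Delta\le3t(n+1)^{1/3}\eta^{2/3}$, which is the upper bound in Eq.~\eqref{eq:quant}.

Third, we show that $\Delta>0$ by entangling neighboring sites, in the spirit of Ref.~\cite{Anshu}. Let $(\alpha,\sigma)$ minimize Eq.~\eqref{eq:mf}, with $\sigma=|\psi\rangle\langle\psi|$ pure if $\tau=0$. Optimality in $\alpha$ implies that $b=a-\alpha$ has zero mean in $\sigma$. The Hamiltonian is exactly
\begin{equation}
H_\tri=\sum_xk_{\alpha,x}-J\sum_{\langle xy\rangle}W_{xy},
\end{equation}
with $W_{xy}=b_x^\dagger b_y+b_y^\dagger b_x$. Cover the lattice with dimers. Place each dimer in the exchange-symmetric equilibrium state of $k_{\alpha,1}+k_{\alpha,2}-JW_{12}$, and call its free energy $f_2$. Each bond between different dimers contributes $-2J|\langle b\rangle|^2\le0$, so $p_\tri\ge-f_2/2$.

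The dimer trial state $\sigma\otimes\sigma$ has $\langle W_{12}\rangle=0$ and free energy $-2p_\mf$. It suffices to show that this state is not optimal. For $\tau>0$, the unique optimal state is the dimer Gibbs state, which differs from $\sigma\otimes\sigma$ because $W_{12}$ is not a constant. For $\tau=0$, optimality would make $\psi\otimes\psi$ an eigenvector of $W_{12}$ with eigenvalue zero. But
\begin{equation*}
\|W_{12}\,\psi\otimes\psi\|^2=2\langle b^\dagger b\rangle\langle bb^\dagger\rangle+2|\langle b^2\rangle|^2
\end{equation*}
vanishes only if $\psi$ is the coherent state of amplitude $\alpha$. In that case $k_\alpha\psi=(\frac U2\alpha^2a^{\dagger2}-\mu\alpha a^\dagger)\psi$, which is proportional to $\psi$ only if $\alpha=0$. This would give $p_\mf=0$, whereas coherent trial states give $p_\mf\ge\mu^2/2U>0$ for $\mu>0$. So $f_2<-2p_\mf$, and the proof of Eqs.~\eqref{eq:main} and \eqref{eq:quant} is complete.

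These inequalities define an exact scale factor. The function $p_\kag(J)$ is convex and non-increasing. If it were constant on an interval, it would be constant for all large $J$, contradicting Eq.~\eqref{eq:main}. So it is strictly decreasing, and $p_\kag(\zeta J)=p_\tri(J)$ has a unique solution, with
\begin{equation}
3/2<\zeta\le5/2 .
\label{eq:zeta}
\end{equation}

The lower limit is sharp. Let $\tau>0$, and let $p_0$ and $n_0$ be the pressure and density at $J=0$. The $J=0$ state is a trial state showing $p\ge p_0-zJn_0$ in either lattice. By convexity, $p_\kag(J)$ is at most the pressure for $h=2JT_1$. That system consists of isolated triangles, and its pressure is $p_0-4Jn_0+o(J)$. With Eq.~\eqref{eq:main}, both lattices therefore have $p=p_0-zJn_0+o(J)$, and $\zeta\to3/2$ as $J\to0$.

A different value appears as $J\to\infty$ at fixed $U$, $\tau>0$ and $\mu<0$. The triangular Laplacian has dispersion $\lambda(q)\simeq3q^2/2$ and area $\sqrt3/2$ per site. The lowest of the three kagome bands is $3-\sqrt{9-\lambda(q)}\simeq\lambda(q)/6$, with $q$ in units of the inverse Bravais spacing. The densities of states per site at the bottom of the spectrum are thus
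\begin{equation}
\nu_\tri=\frac1{4\sqrt3\,\pi},\qquad \nu_\kag=\frac63\,\nu_\tri=2\nu_\tri .
\label{eq:dos}
\end{equation}
The ideal gas has pressure $p_{\rm id}\sim(\nu/J)\tau^2\,\mathrm{Li}_2(e^{\mu/\tau})$ and density $n_{\rm id}=O(1/J)$. Repulsion lowers the pressure, and the ideal-gas trial state gives $p\ge p_{\rm id}-Un_{\rm id}^2$ by Wick's theorem. Hence $p\sim p_{\rm id}$ and $\zeta\to2$. By continuity, $\zeta$ takes every value between $3/2$ and $2$ as $J$ alone is varied. No constant rescaling of $J$ maps one equation of state onto the other.

We now turn to trapped gases at fixed atom number $N$ and entropy $S$. We keep the local density approximation of Ref.~\cite{Thomas}, but use the exact local pressure. The grand potential is
\begin{equation}
\Omega(\mu,\tau)=-\kappa\int_0^\infty d\epsilon\,\sqrt\epsilon\;p(\mu-\epsilon,\tau),
\end{equation}
where $\kappa=K/(zJ)^{3/2}$ and $K$ is the effective site number of that work. Every state of the cloud has energy $E\ge\Omega+\mu N+\tau S$, with equality in equilibrium at $(\mu,\tau)$. Compare equilibrium clouds with equal $N>0$, $S$, $U$ and $\kappa$. Integrating Eq.~\eqref{eq:main} and, for each inequality, using the $(\mu,\tau)$ of the cloud on its left, we obtain
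\begin{equation}
E_\kag(3J/2)<E_\tri(J)\le E_\kag(5J/2).
\label{eq:trap}
\end{equation}
The two temperatures need be neither equal nor known.

Equation~\eqref{eq:trap} can be tested through coherence. Define the nearest-neighbor coherence $C$ by writing the kinetic energy as $tN(1-C)$. It is a Fourier component of the momentum distribution \cite{Barter}. At fixed $N$, $S$, $U$ and $\kappa$, the energy is concave in $t$, with derivative $N(1-C)$ almost everywhere. It tends to the same value in both lattices as $t\to0$. Along isentropic ramps, then,
\begin{equation}
\int_0^t\!dt'\,\big[C_\kag(t')-C_\tri(t')\big]=\frac{E_\tri-E_\kag}{N}>0
\end{equation}
for every $t>0$, with both energies taken at $zJ=t$. The two coherence curves cannot collapse when plotted against $\tilde U=U/zJ$.

There is also a test that needs no calibration of $U$ or $J$. Suppose that homogeneous equilibrium gases in the two lattices, prepared with any couplings and temperatures, have equal $n$, $s$ and $\langle n_x^2\rangle$. Mean-field theory predicts equal $C$. In fact,
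\begin{equation}
\frac35\le\frac{1-C_\kag}{1-C_\tri}<1 .
\end{equation}
To see this, use the triangular gas as a trial state for the triangular model with the $zJ$, $U$, $\mu$ and $\tau$ of the kagome gas. The on-site and entropy terms cancel in the strict inequality of Eq.~\eqref{eq:main}, leaving $1-C_\kag<1-C_\tri$. Exchanging the roles of the gases and using the other inequality gives $6(1-C_\tri)\le10(1-C_\kag)$.

Finally, we consider the coherent fraction $N_0/N$, where $N_0$ counts atoms in the uniform orbital. Take the ground state on a fixed torus, and let $N\to\infty$ at fixed $J$ and $g=UN/M$. Bogoliubov theory is exact in this limit \cite{Seiringer,LNSS}:
\begin{equation}
\begin{gathered}
N-\langle N_0\rangle\to D=\sum_{\varepsilon\ne0}v(\varepsilon),\\
v(\varepsilon)=\frac12\Big(\frac{\varepsilon+g}{\sqrt{\varepsilon^2+2g\varepsilon}}-1\Big),
\end{gathered}
\label{eq:bog}
\end{equation}
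where $\varepsilon$ runs over the eigenvalues of $h$.

On a lattice the derivation is short. Up to a function of $N$, the Hamiltonian is $\widehat h+\frac U2\sum_x(n_x-N/M)^2$. The pure condensate has energy at most $gM/2$, so the gap of $h$ keeps $\langle N-N_0\rangle$ bounded. The ground states therefore have norm-convergent subsequences in the Fock space of the $M-1$ excited modes. On states with boundedly many excitations, $\sqrt U(n_x-N/M)\to\sqrt g(a_x'+a_x'^\dagger)$, where $a_x'$ is $a_x$ with the uniform mode removed. Lower semicontinuity of this sum of squares, together with trial states of that type, shows that the energy tends to $\frac12\sum(\sqrt{\varepsilon^2+2g\varepsilon}-\varepsilon)$. Adding $r(N-N_0)$, for small $r$, shifts each non-zero $\varepsilon$ by $r$. The energy is concave in $r$, so its derivative at $r=0$ also converges, which is Eq.~\eqref{eq:bog}.

The function $v$ is decreasing, and its second derivative $v''=\frac32g^2(\varepsilon+g)(\varepsilon^2+2g\varepsilon)^{-5/2}$ is positive and decreasing. The trace of a convex or monotone function of a Hermitian matrix is, respectively, convex or monotone in that matrix \cite{Carlen}. All our Laplacians have the same zero mode, so we may apply these facts on its complement. Equation~\eqref{eq:upper} then gives $D_\kag(5J/2)\le D_\tri(J)$. Next, apply Eq.~\eqref{eq:avg} to $v(\varepsilon)-\frac12v''(3t/2)\,\varepsilon^2$, which is convex on the range $0<\varepsilon\le3t/2$ containing both spectra. Since $\Tr h^2=Mt^2(1+1/z)$, we find
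\begin{equation}
\frac{D_\kag(3J/2)-D_\tri(J)}{M}\ge\frac{t^2}{24}\,v''(3t/2)>0 .
\end{equation}
At large filling and equal $\tilde U$, the kagome lattice thus has the smaller coherent fraction for every $g$. The factor that matches the two depletions again obeys Eq.~\eqref{eq:zeta}.

Now let $L\to\infty$ and then $g/J\to0$. Because $\int_0^\infty v\,d\varepsilon=g/2$, we have $D/M\sim\nu g/2J$. With Eq.~\eqref{eq:dos}, the fractional depletion becomes
\begin{equation}
\frac{D_\tri}N\sim\frac{\sqrt3}{4\pi}\,\tilde U,\qquad
\frac{D_\kag}N\sim\frac1{\sqrt3\,\pi}\,\tilde U .
\end{equation}
These differ by a factor of $4/3$ at equal $\tilde U$. In this regime the coherent fractions coincide when $U/J$ is rescaled by 2, the ratio of the densities of states.

We point out three limitations. First, our results at arbitrary filling concern the equation of state and the nearest-neighbor coherence. The coherent fraction is controlled only at large filling, in the stated order of limits, and we have not bounded the ratio of the critical couplings. The measured $1.6(1)$ lies in the interval of Eq.~\eqref{eq:zeta} and is not contradicted, but it is not the same quantity as $\zeta$.

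Second, Eq.~\eqref{eq:quant} is very conservative. For an estimate of the actual size, the strong-coupling series \cite{FM} for a Mott state with $n$ atoms per site gives $p\simeq p_0-tn+t^2n(n+1)/zU$. This implies $\zeta\simeq3/2+(n+1)/8\tilde U$, or about $1.54$ for $n=2$ and $\tilde U=10$. That figure is only a leading-order estimate. We also know only that the best upper constant in Eq.~\eqref{eq:zeta} lies between 2 and $5/2$.

Third, the trapped-gas inequalities assume equilibrium, the local density approximation and matched effective site numbers. In Ref.~\cite{Thomas} these numbers differed by a factor of about 1.4, which a test of Eq.~\eqref{eq:trap} would have to remove.

In summary, coordination-number scaling between the kagome and triangular lattices is a strict one-sided bound on the exact Bose-Hubbard equation of state. It is approached in the atomic limit but is not attained at any non-zero tunneling and density. The violation has a known sign in superfluid, insulating and thermal gases alike, and it bounds the error of mean-field theory. It can be sought in coherence measurements on trapped gases of equal but unknown entropy.

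\end{document}
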